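\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Local statistics of block-transposed Wishart matrices]{Local eigenvalue statistics\\ of block-transposed Wishart matrices}
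\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complex Wishart matrix on $\CC^d\otimes\CC^n$, with a number of samples of order $dn$. For fixed $n$, Banica and Nechita identified the limiting law of its partial transpose as a free difference of free Poisson laws. We prove that this law describes the spectrum down to the optimal scale, uniformly in $2\le n\le d$, with sine statistics in the bulk and Tracy--Widom fluctuations of the extreme eigenvalues. As an application we compute, up to $o(1)$ and for all sizes of the environment, the probability that a random induced state has positive partial transpose.
\end{abstract}

\maketitle

\section*{Introduction}

Let $N=dn$, let $G$ be an $N\times s$ matrix of independent standard complex Gaussians, and view the Wishart matrix $W=s^{-1}GG^*$ as an operator on $\CC^d\otimes\CC^n$. Its partial transpose is given by $W^\Gamma_{ia,jb}=W_{ib,ja}$. Transposing the other factor produces the same spectrum, so we assume that $2\le n\le d$. We write
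$$m=s/d,\qquad c=s/N,\qquad H=cW^\Gamma,$$
and we denote by $\lambda_1,\ldots,\lambda_N$ the eigenvalues of $H$.

Banica and Nechita \cite{bne} proved that for fixed $m,n$ and $d\to\infty$, the spectral distribution of $mW^\Gamma=nH$ converges in moments to the free difference $\mu_{m,n}$ of free Poisson laws of parameters $m(n\pm1)/2$. Let $\mu$ be the image of $\mu_{m,n}$ under $x\mapsto x/n$. By \cite{bne}, its Cauchy transform $w=w(z)=\int(z-x)^{-1}\dd\mu(x)$ satisfies $K(w)=z$, where
$$K(w)=\frac1w+c\,r(w),\qquad r(w)=\frac{1+w}{1-w^2/n^2}.$$
The extreme points of the support of $\mu$ are $E_\pm=K(w_\pm)$, where $w_-<0<w_+$ are the two critical points of $K$ in $(-n,n)$.

When both $d$ and $n$ grow, the limit is a shifted semicircle law, as found by Aubrun \cite{aub}; see also \cite{fsn,mpo}. The extreme eigenvalues are known to converge to the edges for $d=n$ \cite{aub}, and for fixed $n$, where this was conjectured in \cite{bne} and follows from strong convergence, see \cite{nec}. These results are macroscopic. Here we describe the spectrum on the scale of individual eigenvalues.

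In the first two theorems $N\to\infty$, the ratio $c$ stays in a compact subset of $(0,\infty)$, and $n$ varies arbitrarily between $2$ and $d$. We fix a compact interval $I$ such that $0\notin I$ or $\liminf mn>1$. This only serves to avoid the atom, or the infinite density, that $\mu$ has at $0$ when $mn\le1$.

\medskip

\noindent{\bf Theorem A.} {\em For any $\eps,D>0$ and $N$ large, with probability at least $1-N^{-D}$:
\begin{enumerate}
\item $|\#\{i:\lambda_i\in J\}-N\mu(J)|\le N^\eps$ for all intervals $J\subset I$.
\item All the eigenvalues lie in $[E_--N^{-2/3+\eps},E_++N^{-2/3+\eps}]$.
\end{enumerate}}

\medskip

Both bounds are optimal up to the factor $N^\eps$. Our main result identifies the fluctuations. Let $F_{\rm TW}$ be the GUE Tracy--Widom distribution function \cite{twi}, and set $\gamma_\pm=|K''(w_\pm)/2|^{1/3}$.

\medskip

\noindent{\bf Theorem B.} {\em The local statistics of $H$ are those of the GUE:
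\begin{enumerate}
\item Each of $N^{2/3}(\lambda_{\max}-E_+)/\gamma_+$ and $N^{2/3}(E_--\lambda_{\min})/\gamma_-$ converges in law to $F_{\rm TW}$. At $E_\pm$, and at any other soft edge (Definition \ref{def:points}), the rescaled eigenvalues converge to the Airy point process.
\item If the density $f$ of $\mu$ at $E\in I$ stays bounded away from $0$, the points $\pi Nf(E)(\lambda_i-E)$ converge to the sine process of intensity $1/\pi$.
\end{enumerate}}

\medskip

In quantum information theory, $W/\Tr W$ is the random state induced by an environment of dimension $s$, and it is called PPT if $W^\Gamma\ge0$. The papers quoted above locate the PPT transition up to an error $o(N)$ in $s$. By modelling $W^\Gamma$ with a shifted GUE matrix, Bhosale, Tomsovic and Lakshminarayan \cite{btl} predicted that the critical case is governed by the Tracy--Widom law; see also \cite{lzy}. We prove this, and we find the corrections needed when $n$ is small.

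\medskip

\noindent{\bf Theorem C.} {\em Let $\sigma=\sqrt{1-n^{-2}}$. As $N\to\infty$, uniformly in $2\le n\le d$ and in $s\ge1$,
$$\PP(W^\Gamma\ge0)=F_{\rm TW}\left(\frac{s-2(1+\sigma)N}{(4(1+\sigma)^4N/\sigma)^{1/3}}\right)+o(1).$$}

For instance, with $d=n$ and $s=4d^2$ the probability tends to $F_{\rm TW}(0)\approx0.97$.

The closest results in random matrix theory concern a fixed polynomial in Wigner matrices. These are the local laws of \cite{ekn,fkn}, and the bulk universality theorem of Guionnet, Huang and Wang \cite{ghw}, who leave the edge open. As in \cite{ghw}, we pass from a linearization to a weak eigenvector estimate, and from there to microscopic loop equations. Theorems B and C then rest on the characterization theorem in the recent preprint of Bourgade and Huang \cite{bhu}, stated below as Theorem \ref{thm:bh}. Apart from the edge, our main difficulty is that the coefficients of the linearization have size of order $n^2$, which can be as large as $N$. We handle it by controlling the two partial traces of the resolvent together, each bounding the fluctuations of the other.

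Sections \ref{sec:measure} and \ref{sec:lin} contain preliminaries on $\mu$ and on the linearization. Theorem A is proved in section \ref{sec:local}, Theorem B in sections \ref{sec:vec} and \ref{sec:loop}, and Theorem C in section \ref{sec:ppt}. We end with some remarks in section \ref{sec:final}.

\section{The limiting measure}\label{sec:measure}

Put $\theta=1/n$ and $a_\pm=(1\pm\theta)/2$. Theorems A and B can be checked along subsequences, so until section \ref{sec:ppt} we assume that $c$ and $\theta$ converge. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $N$ or $n$.

\begin{lemma}\label{lem:edges}
The function $K$ has exactly two critical points $w_-<0<w_+$ in $(-n,n)$. They depend smoothly on $(c,\theta)\in(0,\infty)\times[0,1/2]$, and $\pm K''(w_\pm)>0$. The support of $\mu$ has extreme points $E_\pm$, and $|w'(E_\pm\pm\kappa)|\asymp\kappa^{-1/2}$ for bounded $\kappa>0$. Finally, $E_+>0$, and $E_-$ has the sign of $c-c_*$, where $c_*=2(1+\sigma)$. At $c=c_*$,
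$$\partial_cE_-=\frac12,\qquad\gamma_-^3=\frac{(1+\sigma)^4}{2\sigma}.$$
\end{lemma}

\begin{proof}
On each of $(0,n)$ and $(-n,0)$, the function
\begin{equation}\label{eq:Kprime}
w^2K'(w)=-1+cw^2r'(w)=-1+c\sum_\pm\frac{a_\pm w^2}{(1\mp\theta w)^2}
\end{equation}
increases with $|w|$ from $-1$ to $\infty$, with nonzero derivative. This gives $w_\pm$. Inverting $K$ on $(w_-,0)$ and $(0,w_+)$ continues the Cauchy transform to $\mathbb R\setminus[E_-,E_+]$, with real values and square root singularities at $E_\pm$. Also $K>0$ on $(0,n)$. Now write
$$K(w)=\frac{1+cw+(c-\theta^2)w^2}{w(1-\theta^2w^2)}.$$
We have $E_-=0$ iff the numerator has a double root in $(-n,0)$. A double root requires $c=2\pm2\sigma$, and equals $-2/c$, which lies in $(-n,0)$ only for $c=c_*$. There $\partial_cE_-=r(w_-)=-1/(cw_-)=1/2$, and $K''(w_-)/2=w_-^{-3}(1-\theta^2w_-^2)^{-1}$ with $w_-=-1/(1+\sigma)$, which gives $\gamma_-$.
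\end{proof}

If $\lim mn\le1$ then $\lim c\le1/4$, so $\lim E_-<0<\lim E_+$. Thus $I$ can always be chosen to contain a neighborhood of $[E_+,C]$, or of $[-C,E_-]$. We will also enlarge $I$ slightly when needed. For $z$ in the domain $\mathcal D=\{E+i\eta:E\in I,\ 0<\eta\le1\}$ we set
$$w_1=w,\qquad w_2=c\,r(w),\qquad\rho_j=-\Im w_j,\qquad\rho=\rho_1.$$

\begin{lemma}\label{lem:w}
On $\mathcal D$ the following hold.
\begin{enumerate}
\item $|w|\asymp|1\pm\theta w|\asymp1$, and $w$ is uniformly H\"older continuous.
\item $\eta\lesssim\rho\asymp\rho_2$, and
\begin{equation}\label{eq:im}
\frac{\rho_2}{\rho}=c\,\frac{1-\theta^2+\theta^2|1+w|^2}{|1-\theta^2w^2|^2}=\frac1{|w|^2}-\frac\eta\rho.
\end{equation}
\item $|cw^2r'(w)|\le1$, $|K'(w)|\ge\eta/\rho$ and $|K'(w)|\gtrsim\rho^2$. If $n\to\infty$, then $|K'(w)|\gtrsim\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\omega=1/w$, the equation $K(w)=z$ and its imaginary part give
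$$z=\omega+c+c\sum_\pm\frac{a_\pm}{\omega\mp\theta},\qquad c\sum_\pm\frac{a_\pm}{|\omega\mp\theta|^2}\le1.$$
So $\omega$ is a continuous root of a monic cubic with coefficients affine in $z$, and is therefore bounded and $1/3$-H\"older. The inequality gives $|\omega\mp\theta|\gtrsim1$. If $\omega\to0$ along a sequence, the inequality gives $\lim mn=\lim c/\theta^2\le1$ and the equation gives $z\to0$, which is excluded. This proves (1), and (2) follows by taking imaginary parts in $w_2=cr(w)=z-1/w$.

By \eqref{eq:Kprime}, the same inequality gives $|cw^2r'|\le1$ and
$$\Re(1-cw^2r')\ge2c\sum_\pm a_\pm\Big(\Im\frac1{\omega\mp\theta}\Big)^2\gtrsim\rho^2.$$
Next, $1/|K'(w)|=|w'(z)|\le\rho/\eta$. If $n\to\infty$, then $K'(w)-(c-w^{-2})\to0$ locally uniformly, so Hurwitz's theorem gives $|K'(w)|\asymp\min_\pm|w-w_\pm|\ge\rho$.
\end{proof}

\section{Linearization}\label{sec:lin}

In this section we realize the resolvent of $H$ as a corner of the inverse of a Gaussian matrix, and we derive two scalar equations for it.

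We write $\Tr$ for the usual trace, $\av Y=N^{-1}\Tr Y$ for matrices of any size, and $\|\cdot\|_1,\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The normalized trace of $M_n(\CC)$ is $\tr$, and $\tr_d,\tr_n$ are the normalized partial traces over $\CC^d,\CC^n$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for all $D$. We write $A\prec B$ if, for each $\eps>0$, we have $|A|\le N^\eps B$ with overwhelming probability.

Let $P_1,P_2$ be the projections onto the two summands of
$$(\CC^d\otimes\CC^n)\oplus(\CC^s\otimes\CC^n\otimes\CC^n).$$
Matrices $q\in M_n(\CC)$ act on the last factor of either summand, $M_d(\CC)$ acts on $\CC^d$, and $F$ is the flip of $\CC^n\otimes\CC^n$. We reshape $G$ into the $d\times sn$ matrix $\hat G_{i,ka}=G_{ia,k}$, and we put $X=d^{-1/2}\hat G\otimes1_n$. Then $Xq=qX$, and if $X'$ comes in the same way from $G'$, a computation in coordinates gives
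\begin{equation}\label{eq:X}
\theta XFX'^*=\frac{(GG'^*)^\Gamma}N,\quad\theta^2XX'^*=\frac{\tr_n(GG'^*)}N,\quad\theta^2XFqFX^*=\tr_n(qH).
\end{equation}
For a block matrix $Y$, let $\av Y_j\in M_n(\CC)$ be $1/d$ times the trace of $Y_{jj}$ over all factors but the last, so that $\tr(q\av Y_j)=\av{qP_jY}$. With $\bX=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ we have
$$\cS(Y):=\EE(\bX Y\bX)=\av Y_2P_1+\av Y_1P_2.$$
For $T_x=(nF-x)^{-1}=(\theta F+\theta^2x)/(1-\theta^2x^2)$, acting on the second summand, we find $\av{T_x}_2=c\,r(x)$ and
\begin{equation}\label{eq:TT}
\av{T_xqT_{x'}}_2=c\,\frac{\tr q+\theta^2(x+x'+xx')q}{(1-\theta^2x^2)(1-\theta^2x'^2)}.
\end{equation}

Now let $G_t$ be a matrix of complex Brownian motions with $G_0=0$ and $G_1=G$, and define $X_t,\bX_t,H_t$ accordingly.

\begin{lemma}\label{lem:norm}
With overwhelming probability, for all $t\le1$ and $q\in M_n(\CC)$,
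$$\|G_t\|^2\lesssim N,\quad\|H_t\|\lesssim1,\quad\|X_t\|\lesssim n,\quad\|\tr_n(q(H_t-ct))\|\lesssim n^{-1/2}\tr|q|.$$
\end{lemma}

\begin{proof}
Since $\Gamma$ preserves $\|\cdot\|_2$, Bernstein's inequality for Gaussian quadratic forms, with Doob's inequality, gives for $\|A\|_2\le1$
\begin{equation}\label{eq:bern}
\PP\Big(\sup_{t\le1}|\Tr A(H_t-ct)|>cx\Big)\le4\exp\big(-s\min(x,x^2)/C\big),
\end{equation}
with $C$ absolute. For the first two bounds, take $A^\Gamma=uu^*$ or $A=uu^*$, with $u$ in a net of size $e^{O(N)}$. The third follows from $XX^*=n^2\tr_nH$. For the last one we may assume that $q$ has rank one. We then take $A=aa'^*\otimes bb'^*$, with the four unit vectors in nets of size $e^{O(d)}$, and $x$ a large multiple of $n^{-1/2}$. The failure probability is $O(e^{-d})$, and $d\ge\sqrt N$.
\end{proof}

Fix $z\in\mathcal D$. We let the spectral parameters move with $t$, by setting
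$$z_1=z-(1-t)w_2,\qquad z_2=-(1-t)w_1,\qquad\eta_t=\Im z_1=\eta+(1-t)\rho_2,$$
$$\cR=\cR_t=\begin{pmatrix}z_1&-X_t\\-X_t^*&nF+z_2\end{pmatrix}^{-1}=\begin{pmatrix}R&RXT\\TX^*R&T+TX^*RXT\end{pmatrix}.$$
Here $T=T_{-z_2}$ and $R=(z_1-XTX^*)^{-1}$. At $t=1$ we have $R=(z-H)^{-1}$, while $\cM:=\cR_0=wP_1+T_wP_2$ is deterministic, with $\av\cM_j=w_j$. We put
$$M_j=\av\cR_j,\qquad g_j=\tr M_j,\qquad D_j=M_j-w_j,\qquad y_j=g_j-w_j.$$
Thus $g_1=\av R$. We will often use the Ward identity
\begin{equation}\label{eq:ward}
-\Im\cR=\cR\big(\eta_tP_1+(1-t)\rho P_2\big)\cR^*=\cR^*\big(\eta_tP_1+(1-t)\rho P_2\big)\cR,
\end{equation}
which gives in particular $RR^*,R^*R\le-\Im R/\eta_t$.

By \eqref{eq:X} we have $XTX^*=\beta(H-z_2\tr_nH)$, with $\beta=(1-\theta^2z_2^2)^{-1}$. Both $\Gamma$ and $\tr_n$ are contractions of $M_N(\CC)$ for $\|\cdot\|_2$. So if $|z_2|\le n/2$, the gradients in $G$ satisfy, for constant $Y$,
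\begin{equation}\label{eq:grad}
|\nabla\Tr(YH)|\lesssim N^{-1}\|G\|\,\|Y\|_2,\qquad|\nabla\Tr(YR)|\lesssim N^{-1}\|G\|\,\|RYR\|_2.
\end{equation}

At a fixed time, write $\bX_t=\sum_\iota\xi_\iota A_\iota$ with independent real standard Gaussians $\xi_\iota$. The divergence $\dv U=\sum_\iota(\xi_\iota U_\iota-\partial_\iota U_\iota)$ of a vector field satisfies $\EE(\Phi\dv U)=\EE(U\cdot\nabla\Phi)$. Meyer's inequality \cite[Section 1.5]{nua} states that for $1<p<\infty$,
$$\EE|\dv U|^p\le C_p\,\EE\big(|U|^p+\|\nabla U\|_2^p\big),$$
with $C_p$ independent of the dimension.

\begin{lemma}\label{lem:sd}
Let $B_1=P_1$, $B_2=\theta FP_2$, and $(U_j)_\iota=\av{B_jA_\iota\cR}$. Then $\Delta_j=\dv U_j$ is given by
\begin{align*}
\Delta_1&=z_1g_1-1-t\tr(M_1M_2),\\
\Delta_2&=g_2-c+\tr\big[(z_2-tM_1)\big(c+\theta^2(z_1M_1-1-z_2M_2)\big)\big].
\end{align*}
If $|z_2|\le n/2$, then $\Delta_j\prec N^{-2}(N+\|R\|_2^2)$.
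\end{lemma}

\begin{proof}
We have $\Delta_j=\av{B_j(\bX-t\cS(\cR))\cR}$. The formulae follow from $X\cR_{21}=z_1R-1$, from $X^*\cR_{12}=(nF+z_2)\cR_{22}-1$, and from
$$\av{\cR_{22}(nF+z_2)}_2=\av{1+\cR_{21}X}_2=cn^2+\av{X\cR_{21}}_1=cn^2+z_1M_1-1,$$
which expresses $\av{\cR_{22}\theta F}_2$ in terms of $M_1,M_2$.

Both $T$ and $\theta FT$ are combinations of $\theta F$ and $\theta^2$ with bounded coefficients. So by \eqref{eq:X}, up to isometric identifications,
\begin{equation}\label{eq:U}
U_1=N^{-2}G^*\mathcal L_1(R),\qquad U_2=N^{-2}\mathcal L_2(R)G,
\end{equation}
where $\mathcal L_j$ is a combination of $\Gamma$ and $\tr_n$ with bounded coefficients. Let $\phi=N+\|R\|_2^2$ and $U=U_j$. By \eqref{eq:grad},
$$\sum_{a,b}|\nabla R_{ab}|^2\lesssim N^{-2}\|G\|^2\|R\|_2^4,\qquad|\nabla\phi|\lesssim N^{-1}\|G\|\phi^{3/2}.$$
Differentiating the factor $G$ in \eqref{eq:U} contributes $O(N^{-2}\sqrt s\,\|R\|_2)$ to $\|\nabla U\|_2$. Therefore
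$$|U|+\|\nabla U\|_2+|U||\nabla\phi|/\phi\lesssim(1+\|G\|^2/N)\,N^{-2}\phi.$$
All moments of $\|G\|^2/N$ are bounded, so Meyer's inequality gives $\dv(U/\phi)\prec N^{-2}$. We conclude with $\dv U=\phi\dv(U/\phi)-U\cdot\nabla\phi/\phi$.
\end{proof}

\begin{lemma}\label{lem:stab}
If $|z_2|\le n/2$ and $\|D_1\|,\|D_2\|$ are small enough, then
$$|K'(w)|(|y_1|+|y_2|)\lesssim\cE:=|\Delta_1|+|\Delta_2|+\|D_1\|^2+\|D_2\|^2.$$
\end{lemma}

\begin{proof}
We may replace $M_j$ by $g_j$ in Lemma \ref{lem:sd}, at a cost $O(\cE)$. The first equation becomes $z_1g_1-1=tg_1g_2+O(\cE)$, and since $z_1-tw_2=1/w$, it gives $y_1=tw^2y_2+O(\cE)$. Inserted in the second, it gives $g_2(1-\theta^2x^2)=c(1+x)+O(\cE)$, with $x=tg_1-z_2=w+ty_1$. Thus $y_2=tcr'(w)y_1+O(\cE)$. Finally, $|cw^2r'|\le1$ implies $2|1-t^2cw^2r'|\ge|1-cw^2r'|=|w^2K'(w)|$.
\end{proof}

\section{The local law}\label{sec:local}

We now use the method of characteristics, in the spirit of \cite{adh,swa}. By It\^o's formula and the choice of $z_1,z_2$,
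\begin{equation}\label{eq:ito}
\dd\cR=\cR\,\dd\bX\,\cR+\cR\mathbf D\cR\,\dd t,\qquad\mathbf D=D_2P_1+D_1P_2.
\end{equation}
All processes are stopped if the bounds of Lemma \ref{lem:norm} fail. We will have $\eta\ge1/N$, so that $\int_0^t\rho\,\eta_{t'}^{-1-a}\dd t'$ is $O(\eta_t^{-a})$ for $a>0$, and $O(\log N)$ for $a=0$. Note also that $\eta_t\lesssim\rho$.

We need two standard tools. First, a completely positive map $\varphi$, such as a partial trace, satisfies $\|\varphi(AB)\|^2\le\|\varphi(AA^*)\|\,\|\varphi(B^*B)\|$. Second, say that a $k\times k$ martingale $Z=\sum_\iota\int Z_\iota\,\dd\xi_\iota$, driven by independent Brownian motions, has \emph{rate} $v_t$ if $\|\sum Z_\iota Z_\iota^*\|$ and $\|\sum Z_\iota^*Z_\iota\|$ are at most the deterministic number $v_t$. Then, with $V_t=\int_0^tv$,
$$\PP\Big(\sup_{t'\le t}\|Z_{t'}\|\ge x\Big)\le2k\,e^{-x^2/2V_t}.$$
Indeed, for the Hermitian dilation $\tilde Z$, the process $e^{-\lambda^2V_t/2}\Tr e^{\lambda\tilde Z_t}$ is a supermartingale; compare \cite{tro}. We apply this on the $O(\log N)$ dyadic scales of $\eta_t$, so the martingale bounds below hold for all $t$ at once.

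The first estimate is suited to small blocks. Let $\mathcal B$ be the algebra generated by $P_1$, $FP_2$ and $M_n(\CC)$, so that $\mathcal B=M_n(\CC)\oplus M_{n^2}(\CC)$, and let
$$|Y|_*=\max\{|\av{bY}|:b\in\mathcal B,\ \|b\|\le1\}.$$
Observe that $\|\av Y_j\|\le n|Y|_*$, and that $|bYb'|_*\le\|b\|\|b'\||Y|_*$ for $b,b'\in\mathcal B$.

\begin{proposition}\label{prop:small}
If $N\eta\rho\ge n^6N^\eps$, then at $t=1$ we have $|\cR-\cM|_*\prec n^6/(N\eta)$.
\end{proposition}

\begin{proof}
Stop when $\psi_t=\max_j\|D_j\|/\rho_j$ reaches $N^{-\eps/2}$. We claim that
$$\cR\cR^*,\ \cR^*\cR\lesssim-\Im\cR/\eta_t+\theta^2P_2.$$
If $|z_2|>1$, then $(1-t)\rho\gtrsim\eta_t$, and \eqref{eq:ward} applies. If $|z_2|\le1$, then $\|T\|\le2\theta$, and we combine \eqref{eq:ward} with $\cR P_2=\cR P_1XT+TP_2$, and with the similar formula for $P_2\cR$. The claim gives
$$\|\cR\|\lesssim1/\eta_t,\qquad\|\av{\cR\cR^*}_j\|+\|\av{\cR^*\cR}_j\|\lesssim\rho/\eta_t,\qquad\|\cR\|_2^2\lesssim N\rho/\eta_t.$$

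For $\|b\|\le1$, the martingale part of $\av{b\cR}$ has quadratic variation at most $n^2N^{-3}\|\cR b\cR\|_2^2\lesssim n^2N^{-2}\rho\,\eta_t^{-3}$ per unit time, so it is $\prec n/(N\eta_t)$. Summing over the matrix units of $\mathcal B$, the martingale part of $\cR$ is $\prec n^5/(N\eta_t)$ in the seminorm $|\cdot|_*$, and that of $D_j$ is $\prec n^6/(N\eta_t)$ in norm.

For the drift we have two bounds. The above gives $\|\av{\cR\mathbf D\cR}_j\|\lesssim\psi_t\rho^2/\eta_t$. On the other hand, with $\mathbf J=\rho_2P_1+\rho_1P_2$ we have $\|\mathbf J^{-1/2}\mathbf D\mathbf J^{-1/2}\|=\psi_t$, and \eqref{eq:ward} gives $\cR\mathbf J\cR^*,\cR^*\mathbf J\cR\le-\Im\cR/(1-t)$. Hence
$$\|\av{\cR\mathbf D\cR}_j\|\le\frac{\psi_t\|\Im M_j\|}{1-t}\le\frac{\psi_t(1+\psi_t)\rho_j}{1-t}.$$
So for any $\eps'>0$, with overwhelming probability, $\psi_t\le f_t+\int_0^tk_{t'}\psi_{t'}\dd t'$, where
$$f_t=\frac{N^{\eps'}n^6}{N\eta_t\rho},\qquad k_t=\min\Big(\frac{1+N^{-\eps/2}}{1-t},\frac{C\rho}{\eta_t}\Big).$$
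Using the first term of $k_t$ when $1-t\ge\eta/\rho_2$, and the second otherwise, we get $\exp\int_{t'}^tk\lesssim\eta_{t'}/\eta_t$. Gronwall's lemma gives $\psi_t\lesssim f_t\log N$, so for $\eps'<\eps/2$ the process is not stopped. Finally, $|\cR\mathbf D\cR|_*\lesssim\|\mathbf D\|\rho/\eta_t$ has integral $\prec n^6/(N\eta)$.
\end{proof}

For large blocks we cannot afford any power of $n$. Set $\Psi_t=\sqrt{\rho/(N\eta_t)}$ and $\Psi=\Psi_1$.

\begin{proposition}\label{prop:large}
If $n\to\infty$ and $N\eta\rho\ge N^\eps$, then at $t=1$ we have $\|D_1\|+\|D_2\|\prec\Psi$.
\end{proposition}

\begin{proof}
Here $|z_2|\le n/2$ for all $t$. Besides $M_1=\tr_dR$, we follow the other partial trace $L=\tr_nR$. Fix $0<\eps'<\eps/20$, and stop as soon as
$$\|D_1\|+\|D_2\|=N^{2\eps'}\Psi_t\qquad\text{or}\qquad\|L-w\|=h_t:=\rho+\frac{N^{\eps'}}{n^2\eta_t}.$$
Note that $(N\eta_t)^{-1}\le\Psi_t\le N^{-\eps/2}\rho$. Up to the stopping time we have $\|\Im M_1\|\le2\rho$, $\|\Im L\|\le2h_t$ and $\|R\|_2^2\le2N\rho/\eta_t$.

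(1) \emph{Scalar parts.} The bound in Lemma \ref{lem:sd} holds for all $t$ at once, by a union bound over a polynomially fine grid and the H\"older continuity of $G_t$. So $\Delta_j\prec\Psi_t^2$, and Lemmas \ref{lem:stab} and \ref{lem:w} give $y_j\prec N^{4\eps'}\Psi_t^2/\rho$. Thus $|y_j|\le\Psi_t$, with overwhelming probability.

(2) \emph{Martingale parts of $M_1$ and $L$.} For any orthonormal basis $(e_b)$ of $\CC^n$, \eqref{eq:grad} gives
$$\sum_b|\nabla e_1^*M_1e_b|^2\lesssim\frac1{Nd^2}\sum_b\|Re_be_1^*R\|_2^2\le\frac{\|\tr_nR^*R\|\,\|\tr_dRR^*\|}{d^2}\lesssim\frac{h_t\rho}{d^2\eta_t^2}.$$
The same holds for columns, so this is a rate. The martingale part of $M_1$ is therefore $\prec(h_t/d^2\eta_t)^{1/2}\lesssim N^{\eps'/2}\Psi_t$, because $d^2\ge N$. Exchanging the two factors, that of $L$ is $\prec(h_t/n^2\eta_t)^{1/2}\le N^{-\eps'/2}h_t$.

(3) \emph{Martingale part of $M_2$.} Up to a deterministic term, $\tr(qM_2)=\av{R\Lambda(q)}$, where by \eqref{eq:X}
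$$\Lambda(q):=XTqTX^*=\beta^2\big[\tr_n(qH)-\theta^2z_2(Hq+qH)+\theta^2z_2^2\,q\tr_nH\big].$$
Lemma \ref{lem:norm} and $\|q\|\le n\tr|q|$ give
\begin{equation}\label{eq:Lambda}
\|\Lambda(q)\|\lesssim|\tr q|+n^{-1/2}\tr|q|.
\end{equation}
The entry $e_1^*M_2e_b$ corresponds to $q_b=ne_be_1^*$, for which $\sum_b\|\Lambda(q_b)\|^2\lesssim1$ and $\|Lq_b\|_2^2\le n\|R\|_2^2$. We differentiate $R$ and then $\Lambda$, using \eqref{eq:grad}:
\begin{align*}
\sum_b|\nabla e_1^*M_2e_b|^2&\lesssim N^{-3}\sum_b\big(\|R\Lambda(q_b)R\|_2^2+\|Lq_b\|_2^2+\theta^2\|R\|_2^2\big)\\
&\lesssim\frac\rho{N^2\eta_t^3}+\frac\rho{d^2\eta_t}.
\end{align*}
Again the same holds for columns, and the martingale part of $M_2$ is $\prec\Psi_t$.

(4) \emph{Drifts.} By \eqref{eq:ito}, the drift of $R$ is $R\Sigma R$, with $\Sigma=D_2+\Lambda(D_1)$. By \eqref{eq:Lambda},
$$\|\Sigma\|\lesssim\|D_2\|+|y_1|+n^{-1/2}\|D_1\|.$$
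The drifts of $M_1$ and $L$ are then $O(\|\Sigma\|\rho/\eta_t)$ and $O(\|\Sigma\|h_t/\eta_t)$. Since $\|\Sigma\|\lesssim N^{2\eps'-\eps/2}\rho$, this gives, with (2), that $\|L-w\|=o(h_t)$.

Now let $\tr q=0$ and $\tr|q|\le2$. The drift of $\tr(qM_2)$ is
$$\av{R\Sigma R\Lambda(q)}+\tr(q\av{TD_1T}_2)+\av{RXT(qTD_1+D_1Tq)TX^*}.$$
The first term is $O(n^{-1/2}\|\Sigma\|\rho/\eta_t)$ by \eqref{eq:Lambda}, and the second is $O(\theta^2\|D_1\|)$ by \eqref{eq:TT}. In the third we expand the three factors $T=\beta(\theta F-\theta^2z_2)$. The leading terms are of the form $\theta^3XFqFD_1FX^*=\theta^2D_1Hq$, and the others have norm $O(\theta^4\|X\|^2\|q\|\|D_1\|)$. So the third term is $O(\theta\|D_1\|\av{|R|})$, where $\av{|R|}\lesssim(\rho/\eta_t)^{1/2}\lesssim\rho/\eta_t$. By duality, the drift of $M_2-g_2$ has norm
$$O\big(n^{-1/2}(\|D_1\|+\|D_2\|)\rho/\eta_t\big).$$

(5) \emph{Conclusion.} Let $\psi_j$ be the supremum of $\|M_j-g_j\|/\Psi_t$ up to the stopping time. Since $\int_0^t\rho\Psi_{t'}\eta_{t'}^{-1}\dd t'\lesssim\Psi_t$, with overwhelming probability
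$$\psi_1\lesssim N^{\eps'}+\psi_2+n^{-1/2}\psi_1,\qquad\psi_2\lesssim N^{\eps'}+n^{-1/2}(\psi_1+\psi_2).$$
As $n\to\infty$, this forces $\psi_1+\psi_2\lesssim N^{\eps'}$. Neither stopping condition is met, and $\eps'$ was arbitrarily small.
\end{proof}

From now on $t=1$.

\begin{theorem}\label{thm:local}
Simultaneously for all $z\in\mathcal D$ we have $\av R-w\prec(N\eta)^{-1}$. For those $z$ with $N\eta\rho\ge N^\eps$ we have in addition
$$\|D_1\|+\|D_2\|\prec\Psi,\qquad\av R-w\prec\frac{\rho^2}{N\eta^2}.$$
\end{theorem}

\begin{proof}
Assume first that $N\eta\rho\ge N^\eps$. Either $n$ is bounded or $n\to\infty$, and in both cases the above propositions give $\|D_j\|\prec\Psi$. Lemmas \ref{lem:sd} and \ref{lem:stab} then give $y_1\prec\Psi^2/|K'(w)|$. By Lemma \ref{lem:w} this is at most $\rho^2/(N\eta^2)$, and it is $O(1/N\eta)$ if $n\to\infty$. For bounded $n$, the bound $1/(N\eta)$ is Proposition \ref{prop:small}. A grid argument makes these estimates simultaneous in $z$.

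If $N\eta\rho<N^\eps$, choose $\eta'>\eta$ for which equality holds. The functions $\eta\rho$ and $\eta|\Im\av R|$ increase with $\eta$, so both are $O(N^\eps/N)$ below $\eta'$. There $|w'|+|\av R'|\lesssim N^\eps/(N\eta^2)$, and integrating from $\eta'$ gives $|\av R-w|\lesssim N^\eps/(N\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $\mu$ has bounded density near $I$, part (1) follows from $\av R-w\prec(N\eta)^{-1}$ by the standard Helffer--Sj\"ostrand argument, see \cite{bkn}.

For (2), by Lemma \ref{lem:norm} it suffices to consider $E=E_\pm\pm\kappa$ with $N^{-2/3+\eps}\le\kappa\le C$. Take $\eta=N^{\eps/8-1/2}\kappa^{1/4}\le N^{-\eps/2}\kappa$. By Lemma \ref{lem:edges}, $\rho\asymp\eta|w'(E)|\asymp\eta/\sqrt\kappa$, so that $N\eta\rho\asymp N^{\eps/4}$. Theorem \ref{thm:local} gives $\av R-w\prec1/(N\kappa)$, at both $E+i\eta$ and $E+2i\eta$. Consider the positive function
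$$\varphi(x)=\frac{\eta^2}{(x-E)^2+\eta^2}-\frac{\eta^2}{(x-E)^2+4\eta^2}\le\frac{3\eta^4}{(x-E)^4}.$$
We have $N\int\varphi\,\dd\mu\lesssim N\eta^4\kappa^{-5/2}\le N^{-\eps}$, and so $\sum_i\varphi(\lambda_i)\prec N^{-\eps}+\eta/\kappa\lesssim N^{-\eps/2}$. Since $\varphi\ge3/10$ on $[E-\eta,E+\eta]$, this interval contains no eigenvalue. A union bound over $E$ finishes the proof.
\end{proof}

\section{Eigenvector estimates}\label{sec:vec}

In this section we show that, near a given energy, the matrices $M_1,M_2$ carry no more information than $\av R$. The energies we consider may depend on $N$.

\begin{definition}\label{def:points}
A point $E\in I$ is a \emph{bulk point} if $\rho(E)\gtrsim1$, and a \emph{soft edge} if $K'(w(E))=0$ and $|K''(w(E))|\gtrsim1$. The rescaled eigenvalues are $x_i=(\lambda_i-E)/\ell$, where the real number $\ell$ is given respectively by
$$N\ell=1/\rho(E),\qquad N^2\ell^3=K''(w(E))/2.$$
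\end{definition}

By Lemma \ref{lem:w}, near a bulk point $w$ is Lipschitz and $|K'(w)|\gtrsim1$. At a soft edge $w(E)$ is real, and Taylor's formula gives $\rho(E+i\eta)\asymp|w(E+i\eta)-w(E)|\asymp\sqrt\eta$. Let $\nu=|w(E)|^{-2}$. In both cases $\eta/\rho\to0$ as $\eta\to0$, so \eqref{eq:im} gives $\nu=c+O(\theta^2)$.

Let $u_i$ be orthonormal eigenvectors of $H$, and let $v_i=\Pi u_i$, where $\Pi=\binom1{\theta FX^*}$. We have $\|\Pi\|\lesssim1$ on the event of Lemma \ref{lem:norm}, and
\begin{equation}\label{eq:spec}
\cR(z)=\Pi R(z)\Pi^*+\theta FP_2=\sum_i\frac{v_iv_i^*}{z-\lambda_i}+\theta FP_2.
\end{equation}
Consider the $n\times n$ matrices $Q^1_{ij}=\theta^2N\av{v_iv_j^*}_1$ and $Q^2_{ij}=N\av{v_iv_j^*}_2$, and put $\nu_1=\theta^2$, $\nu_2=\nu$. We have $\tr(qQ^1_{ij})=\theta^2u_j^*qu_i$ and $\tr(qQ^2_{ij})=u_j^*\tr_n(qH)u_i$. So Lemma \ref{lem:norm} gives, for all $i,j$,
\begin{equation}\label{eq:Q}
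\|Q^k_{ij}-\nu_k\delta_{ij}\|\lesssim n^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:que}
There is $0<\alpha<1/20$ such that, on an event $\Omega$ of probability at least $1-N^{-\alpha}$, we have $\|Q^k_{ij}-\nu_k\delta_{ij}\|\le N^{-\alpha}$ whenever $|x_i|,|x_j|\le N^\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q} we may assume that $n\le N^{\alpha_0}$, with $\alpha_0$ a small absolute constant. We then use products of two resolvents, as in \cite{ces,ghw}. In this proof only, the upper bounds $\lesssim$ and $O(\cdot)$ ignore factors $n^CN^\eps$, with $C$ absolute and $\eps$ arbitrarily small.

Let $a$ be either $P_2-\nu P_1$, or $qP_k$ with $q$ in an orthonormal basis of the traceless Hermitian matrices. The numbers $v_j^*av_i$ are, up to powers of $n$, the coordinates of the matrices $Q^k_{ij}-\nu_k\delta_{ij}$. By Markov's inequality it is enough to prove that
$$\mathcal Y(\eta):=\EE\sum_{|\lambda_i-E|,|\lambda_j-E|\le\eta}|v_j^*av_i|^2\lesssim N^{-1/8},$$
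with $\eta=N^{-3/5}$ at an edge, and $\eta=N^{-3/4}$ in the bulk. In the bulk we will also use $\eta=N^{-1/2}$. For all these values Proposition \ref{prop:small} applies at $z=E+i\eta$.

Let $z'\in\{z,\bar z\}$, denote by primes the corresponding quantities, and set $Y=\cR a\cR'$. From $\cR=\cM+\cM(\bX-\cS(\cM))\cR$, Gaussian integration by parts gives
$$\EE Y=\EE\big[\cM a\cR'+\cM\cS(\cR-\cM)Y+\cM\cS(Y)\cR'\big].$$
Thus $|\EE Y-\cM\cS(\EE Y)\cM'|_*\lesssim\cE:=1+\EE|Y|_*/(N\eta)$. For $Y_k=\EE\av Y_k$ this reads
\begin{equation}\label{eq:two}
Y_1=ww'Y_2+O(\cE),\qquad Y_2=\av{T_wY_1T_{w'}}_2+O(\cE).
\end{equation}
Also, with $A=\Pi^*a\Pi$, formula \eqref{eq:spec} gives with overwhelming probability
\begin{equation}\label{eq:Ystar}
|Y|_*\lesssim1+N^{-1}\|RAR'\|_1\lesssim\rho/\eta.
\end{equation}

We claim that $\EE\av{Ya}=O(\cE)$. By \eqref{eq:TT}, on traceless matrices the two maps in \eqref{eq:two} compose to a scalar. Since $w+w'+ww'=(1+w)(1+w')-1$, its modulus is at most
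$$\frac{c|w|^2\theta^2(1+|1+w|^2)}{|1-\theta^2w^2|^2}\le1-\frac{c|w|^2(1-2\theta^2)}{|1-\theta^2w^2|^2},$$
by \eqref{eq:im}. This stays away from $1$, as $\theta\le1/2$. So the traceless parts of $Y_1,Y_2$ are $O(\cE)$, which settles the case $a=qP_k$. For $a=P_2-\nu P_1$ we have
$$\EE\av{Ya}=\big((ww')^{-1}-\nu\big)\tr Y_1+O(\cE).$$
At an edge, or in the bulk with $z'=\bar z$, the bracket is $O(\eta/\rho)$, and \eqref{eq:Ystar} concludes. In the bulk with $z'=z$, \eqref{eq:two} gives $(1-cw^2r'(w))\tr Y_1=O(\cE)$, so $\tr Y_1=O(\cE)$. This proves the claim.

By \eqref{eq:spec} and the claim,
\begin{equation}\label{eq:calY}
\mathcal Y(\eta)\le4\eta^2\,\EE\Tr(\Im\cR\,a\Im\cR\,a)\lesssim N\eta^2+\eta\,\EE|Y|_*.
\end{equation}
With \eqref{eq:Ystar} we get $\mathcal Y(\eta)\lesssim N\eta^2+\rho$, which is enough at an edge.

In the bulk, this gives $\mathcal Y(\eta')\lesssim1$ for $\eta'=N^{-1/2}$. Let $\pi$ be the spectral projection of $H$ onto $[E-\eta',E+\eta']$, and take $\eta=N^{-3/4}$. We have $\|R\|_2^2\lesssim N/\eta$ and $\|R(1-\pi)\|_2^2\le2\|R(E+i\eta')\|_2^2\lesssim N/\eta'$, while
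$$\|RAR'\|_1\le\|R\|_2\big(\|\pi A\pi\|_2/\eta+2\|A\|\,\|R(1-\pi)\|_2\big).$$
Since $\EE\|\pi A\pi\|_2^2=\mathcal Y(\eta')$, a second use of \eqref{eq:calY} gives
$$\mathcal Y(\eta)\lesssim N\eta^2+(N\eta)^{-1/2}+(\eta/\eta')^{1/2}\lesssim N^{-1/8},$$
as required.
\end{proof}

\section{Loop equations and universality}\label{sec:loop}

We keep the setting of Definition \ref{def:points}. In this section $w,w_1,w_2$ denote the values at $E$. For $\zeta\notin\mathbb R$ let
$$S(\zeta)=-N\ell\big(\av{R(E+\ell\zeta)}-\Re w\big)=\sum_i\frac1{x_i-\zeta}+N\ell\Re w.$$
Put $\cP(\zeta)=S(\zeta)^2+1$ in the bulk, and $\cP(\zeta)=S(\zeta)^2-\zeta$ at an edge. For $p\ge0$, the microscopic loop equations concern the quantities
\begin{equation}\label{eq:loop}
\EE\Big[\cP(\zeta)\prod_{k=1}^pS(\zeta_k)+\sum_{k=1}^p\sum_i\frac1{(x_i-\zeta)(x_i-\zeta_k)^2}\prod_{l\ne k}S(\zeta_l)\Big].
\end{equation}
The sum over $i$ equals $\partial_{\zeta_k}\frac{S(\zeta)-S(\zeta_k)}{\zeta-\zeta_k}$. The following is a special case, at $\beta=2$, of the two convergence criteria in \cite[Section 1.1]{bhu}.

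\begin{theorem}[Bourgade--Huang]\label{thm:bh}
Consider a sequence of random finite configurations $\{x_i\}\subset\mathbb R$, and let $S(\zeta)$ be $\sum_i(x_i-\zeta)^{-1}$ plus a real constant. Assume that $S(\zeta)$ has finite moments of all orders, and that for each $p$ the quantity \eqref{eq:loop} tends to $0$, uniformly for arguments in compact subsets of $\CC\setminus\mathbb R$. Then $\sum_i\delta_{x_i}$ converges in law, for the vague topology, to the sine process of intensity $1/\pi$ if $\cP=S^2+1$, and to the Airy point process if $\cP=S^2-\zeta$.
\end{theorem}

We check the hypothesis on a growing domain, which we will need for the extreme eigenvalues.

\begin{proposition}\label{prop:loop}
For each $p$ and each small enough $\eps>0$, the quantity \eqref{eq:loop} is $O(N^{-\alpha/20})$, uniformly for arguments in $\{|\zeta|\le N^\eps,\ |\Im\zeta|\ge N^{-\eps}\}$.
\end{proposition}

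\begin{proof}
Let $z=E+\ell\zeta$ and $\varrho=|N\ell|^{-1}$, so that $\varrho\asymp1$ in the bulk and $\varrho\asymp N^{-1/3}$ at an edge. We write $A\lessapprox B$ if $|A|\le N^{C\eps}B$ outside an event of probability $O(N^{-D})$, for all $D$.

(1) \emph{A priori bounds.} Theorem \ref{thm:local} at $E+i|\ell|b$ gives $\sum_i(x_i^2+b^2)^{-1}\prec b^{-1/2}$, for $1\le b\le N^\alpha$. Therefore
\begin{equation}\label{eq:count}
\sum_i\frac1{1+x_i^2}\prec1,\quad\sum_{|x_i|>N^\alpha}\frac1{x_i^2}\prec N^{-\alpha/2},\quad\#\{i:|x_i|\le N^\alpha\}\prec N^{3\alpha/2}.
\end{equation}
We also have $|x-\zeta|^{-1}\lessapprox(1+x^2)^{-1/2}$ for real $x$. At $z'=E+i|\ell|N^\eps$, Theorem \ref{thm:local} gives $\|M_j(z')-w_j\|+\|\Im M_j(z')\|\lessapprox\varrho$. By \eqref{eq:spec} the residues of $M_j$ are positive matrices, and $(z-\lambda)^{-1}-(z'-\lambda)^{-1}\lessapprox|\Im(z'-\lambda)^{-1}|$ for real $\lambda$. Hence $\hat D_j=M_j(z)-w_j$ satisfies
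\begin{equation}\label{eq:apriori}
\|\hat D_j\|\lessapprox\varrho,\qquad\text{and so}\qquad S(\zeta)\lessapprox1.
\end{equation}

(2) \emph{Reduction to a scalar.} Let $y(z)=\av{R(z)}-w$, and set
$$Z_1(z)=\theta^2(M_1(z)-w_1-y(z)),\qquad Z_2(z)=M_2(z)-w_2-\nu y(z).$$
We claim that $\|Z_k(z)\|\lessapprox\varrho N^{-\alpha/16}$ on $\Omega$. Take now $z'=E+i|\ell|N^{\alpha/4}$. We have $\Psi(z')\lesssim\varrho N^{-\alpha/16}$, and
$$w_2(z')-w_2-\nu(w(z')-w)=O(|z'-E|).$$
This is clear in the bulk, and at an edge it follows from $\nu=cr'(w)$. As $|\ell|\lesssim\varrho N^{-1/3}$, Theorem \ref{thm:local} gives the claim at $z'$. It remains to note that by \eqref{eq:Q}, \eqref{eq:count} and Proposition \ref{prop:que}, the difference
$$Z_k(z)-Z_k(z')=\frac1N\sum_i(Q^k_{ii}-\nu_k)\frac{z'-z}{(z-\lambda_i)(z'-\lambda_i)}$$
has norm $\lessapprox\varrho N^{\alpha/4}N^{-\alpha/2}$ on $\Omega$.

(3) \emph{The divergence.} The identities of Lemma \ref{lem:sd} hold at $t=1$ for all $z\notin\mathbb R$. In the bulk we take $U=U_1$, $B=B_1$ and $\tau=\nu$. Since $E-w_2=1/w=\nu\bar w$,
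$$\dv U=-\nu(g_1-w)(g_1-\bar w)+\ell\zeta g_1-\tr(M_1Z_2),$$
and the first term is $-\tau\varrho^2\cP(\zeta)$.

At an edge we take $U=U_1+wU_2$, $B=B_1+wB_2$ and $\tau=\nu+\theta^2Ew$. The polynomial $h(x)=c+(c-\theta^2)x+\theta^2Ex^2$ satisfies
$$Ex-1-xh(x)=x(1-\theta^2x^2)(E-K(x)).$$
Expanding at $x=w$, we get $h(w)=w_2$, $h'(w)=w^{-2}$ and $\tau=w(1-\theta^2w^2)N^2\ell^3$. In particular $|\tau|\asymp1$. The constant and linear terms of $\Delta_1+w\Delta_2$ then cancel, leaving
$$\dv U=\ell\zeta(g_1-\theta^2w\tr M_1^2)-\tr(\hat D_1\hat D_2)-\theta^2Ew\tr\hat D_1^2.$$
The first term is $\tau\varrho^2\zeta$, up to an error $\lessapprox\varrho^3$. The other two add up to $-\tau y^2-\tr[\hat D_1(Z_2+EwZ_1)]$, and $y^2=\varrho^2S^2$. So in both cases
\begin{equation}\label{eq:div}
\varrho^{-2}\dv U+\tau\cP(\zeta)\lessapprox N^{-\alpha/16}+1_{\Omega^c}.
\end{equation}

(4) \emph{The derivative along $U$.} By \eqref{eq:spec},
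$$U_\iota=\frac1N\sum_i\frac{v_i^*BA_\iota v_i}{z-\lambda_i},\qquad\partial_\iota\av{R(z')}=\frac1N\sum_j\frac{v_j^*A_\iota v_j}{(z'-\lambda_j)^2}.$$
It follows that
$$U\cdot\nabla S(\zeta')=\varrho^2\sum_{i,j}\frac{\Theta_{ij}}{(x_i-\zeta)(x_j-\zeta')^2},\qquad\Theta_{ij}=Nv_i^*B\,\cS(v_iv_j^*)v_j.$$
By \eqref{eq:X}, the contributions of $B_1$ and $B_2$ to $\Theta_{ij}$ are $u_i^*Q^2_{ij}u_j$ and $\lambda_ju_i^*Q^1_{ij}u_j$. So on $\Omega$ we have $\Theta_{ij}=\tau\delta_{ij}+O(N^{-\alpha})$ for $|x_i|,|x_j|\le N^\alpha$.

Moreover $\|\Theta\|\lesssim1$. Indeed, $N^{-1}\sum\Theta_{ij}f_if'_j$ is the dot product of the vectors $(\sum_if_iv_i^*BA_\iota v_i)_\iota$ and $(\sum_jf'_jv_j^*A_\iota v_j)_\iota$. Their lengths are $O(N^{-1/2}|f|)$ and $O(N^{-1/2}|f'|)$, by \eqref{eq:U} with $\sum f_iu_iu_i^*$ in place of $R$, and by \eqref{eq:grad}.

We now replace $\Theta$ by $\tau$, using \eqref{eq:count}. The pairs with $\max(|x_i|,|x_j|)>N^\alpha$ cost $\lessapprox N^{-\alpha/4}$, by the norm bound. The other pairs cost $\lessapprox N^{-\alpha}N^{3\alpha/4}$ on $\Omega$, by Cauchy--Schwarz in $i$, and $\lessapprox1$ in any case. Thus
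\begin{equation}\label{eq:cross}
\varrho^{-2}\,U\cdot\nabla S(\zeta')-\tau\sum_i\frac1{(x_i-\zeta)(x_i-\zeta')^2}\lessapprox N^{-\alpha/4}+1_{\Omega^c}.
\end{equation}

Finally, we insert \eqref{eq:apriori}, \eqref{eq:div} and \eqref{eq:cross} into $\EE(\Phi\dv U)=\EE(U\cdot\nabla\Phi)$, with $\Phi=\prod_kS(\zeta_k)$. All the quantities are polynomially bounded in $N$ and $\|G\|$, so the exceptional events are negligible. The total error is $O(N^{C(p+1)\eps-\alpha/16})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The convergence of the point processes follows from Proposition \ref{prop:loop} and Theorem \ref{thm:bh}, the density of $\mu$ being $\rho/\pi$. At $E=E_\pm$ we have $\ell=\pm\gamma_\pm N^{-2/3}$, so the variables in part (1) are $\max_ix_i$. Since $F_{\rm TW}$ is the law of the largest Airy point, it remains to show that no point escapes to $+\infty$. We extract this from the loop equations, following an idea of \cite{bmp}.

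Let $\zeta=x+i$, with $1\le x\le N^\eps/2$ and $\eps$ small, and write $S,\cP$ for the values at $\zeta$. We have
$$|S|\Im S\le2(1+|\cP|).$$
Indeed, if $\Im S\le2|\Re S|$ this follows from $2\Re S\Im S=1+\Im\cP$, and otherwise $|\cP|\ge-\Re(S^2)\ge\frac35|S|^2$. By linearity, we can apply Proposition \ref{prop:loop} to the polynomial $\cP(\zeta)\cP(\bar\zeta)^2$ in $S(\zeta),S(\bar\zeta)$. Since $\sum_i|x_i-\zeta|^{-3}\le\Im S$, this gives
$$\EE|\cP|^4\le6\,\EE\big(|\cP|^2|S|\Im S\big)+o(1)\le12\,\EE\big(|\cP|^2+|\cP|^3\big)+o(1),$$
and so $\EE|\cP|^4\le C$.

If some $x_i$ lies in $[x-1,x+1]$, then $\Im S\ge1/2$. Hence $|S|\le4(1+|\cP|)$, and $x\le|S|^2+|\cP|\le17(1+|\cP|)^2$. This has probability $O(x^{-2})$. We sum over the integers $x\ge x_0$, and use Theorem A (2) beyond $N^\eps/2$, to obtain $\PP(\max_ix_i>x_0)\le C/x_0+o(1)$.
\end{proof}

\section{The PPT transition}\label{sec:ppt}

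\begin{proof}[Proof of Theorem C]
It is enough to consider sequences along which $\theta$ converges and $c$ has a limit in $[0,\infty]$.

Assume first that this limit is in $(0,\infty)$. Since $F_{\rm TW}$ is continuous, Theorem B gives
$$\PP(W^\Gamma\ge0)=F_{\rm TW}(N^{2/3}E_-/\gamma_-)+o(1).$$
If $c-c_*\to0$, Lemma \ref{lem:edges} gives $E_-/\gamma_-=(1+o(1))(c-c_*)(4(1+\sigma)^4/\sigma)^{-1/3}$, and the formula follows. Otherwise, by the same lemma, both arguments of $F_{\rm TW}$ tend to infinity with the same sign.

If $c\to\infty$, then \eqref{eq:bern} and a net of size $e^{O(N)}$ give $\|W^\Gamma-1\|\le1/2$ with probability tending to $1$.

If $c\to0$, we must show that $\PP(W^\Gamma\ge0)\to0$. The compression of $W^\Gamma$ to a coordinate subspace $\CC^{d'}\otimes\CC^{n'}$ is again a block-transposed Wishart matrix, with the same $s$. If $s\to\infty$, we choose $2\le n'\le d'$ with $s\le d'n'\le2s$. The compression then has ratio in $[1/2,1]$, below $c_*$, and the first case applies. If $s$ is constant, we use $\lfloor d/2\rfloor$ independent compressions to $\CC^2\otimes\CC^2$. Each has a negative eigenvalue with a fixed positive probability, because its Wishart matrix can be close to the projection onto an entangled vector. Since $d\to\infty$, this concludes the proof.
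\end{proof}

\section{Concluding remarks}\label{sec:final}

The measure $\mu_{m,n}$ was found in \cite{bne} as a limit at fixed $n$. By Theorems A and B it is in fact the correct centering for all $n\le d$, down to the eigenvalue spacing. The semicircle law does not have this property. Indeed, the center of the window in Theorem C is $4N-N/n^2+O(N/n^4)$, and its width is of order $N^{1/3}$. So the GUE model of \cite{btl}, which puts the center at $4N$, gives the correct probability throughout the window exactly when $n^2\gg N^{2/3}$, that is, when $d=o(n^2)$.

Some cases are not treated here. We have not determined the local statistics at a cusp of $\mu$, although Theorem A holds there, or at the origin when $mn\to1$. Theorems A and B also leave out the regimes $s/N\to0$ and $s/N\to\infty$. Finally, for real Wishart matrices one expects the GOE laws, and the covariance $\cS$ then has extra terms which would have to be controlled uniformly in $n$.

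\end{document}
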